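\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Regularity thresholds for randomly perturbed\\ nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
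\maketitle

\begin{abstract}
We study pathwise H\"older continuity for nonlinear parabolic systems with
gradient dependent noise in dimension $n\ge3$. Beck and Flandoli proved it under
Kalita's condition $\nu>1-2/n$ on the modulus of ellipticity and a smallness
condition on the noise. We weaken both conditions and construct examples which
limit any further improvement. For systems close to the heat system we find the
exact threshold for the Lipschitz constant of the noise. For the heat system itself
it is $\sqrt{2/(n-1)}$, and above this value the noise can make the solution
unbounded with probability one. We also lower Kalita's bound in every dimension
$n\geq3$, and show that the critical modulus of ellipticity is $1-3/n+O(n^{-2})$.
\end{abstract}

\section{Introduction}

This paper concerns the continuity of weak solutions
$u\colon D\times[0,T]\times\Omega\to\R^N$ to stochastic systems
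\begin{equation}\label{eq}
du=\diverg A(x,t,u,Du)\,dt+H(x,t,Du)\,dB_t,\qquad u|_{t=0}=u_0,
\end{equation}
where $D\subset\R^n$ is a bounded domain and $n\ge3$. If $N>1$, strict parabolicity
does not exclude singularities, even for $H=0$, see \cite{SJ,Mo}. A classical remedy
is to keep the system close to the heat system. After a normalization of time, the
distance is measured by two numbers $K\in[0,1)$ and $L\ge0$ with
\begin{equation}\label{KL}
|\xi-D_zA\,\xi|\le K|\xi|,\qquad |H(x,t,z)-H(x,t,\tilde z)|\le L|z-\tilde z|.
\end{equation}
The number $\nu=\sqrt{1-K^2}$ is the modulus of ellipticity. In this introduction the
reader may think of fields $A(t,z)$ and $H(t,z)$ which vanish at $z=0$ and are
possibly random. The full assumptions are listed in Section~\ref{sec-set}.
Kalita~\cite{Ka94}, following work of Koshelev (see \cite{Ko}), proved continuity
of all weak solutions for $H=0$ and $\nu>1-2/n$, that is, for $K<2\sqrt{n-1}/n$.
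Beck and Flandoli extended this to \eqref{eq}.

\begin{theorem}[{\cite[Theorem 5.1]{BF}}]\label{thm-BF}
Let $u_0$ be Lipschitz continuous and assume
\begin{equation}\label{BF}
L^2<\frac2{n-1}\Big(\frac{2\sqrt{n-1}}n-K\Big).
\end{equation}
Then every weak solution of \eqref{eq} is locally H\"older continuous on
$D\times[0,T]$ with probability one.
\end{theorem}

The later results known to us deal with scalar equations, as in \cite{DG,ASV}, or
with linear systems. For the latter, the examples in \cite{BV,KL,DLZ} show that
finiteness of $p$-th moments may require $L^2\le 2/(p-1)$, and \cite{DLZ} contains a
Schauder theory under a condition of this type. These examples concern moments and do
not produce irregular paths. We are not aware of an improvement of \eqref{BF} for
nonlinear systems.

Our aim is to locate the set of pairs $(K,L)$ for which the conclusion of
Theorem~\ref{thm-BF} holds. For $p\ge2$ we put
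\begin{equation}\label{delta}
\delta_p(K):=\min_{m\ge1}\Big(\frac{m^2+p-1}p-Km\Big)=
\begin{cases}1-K&\text{if }K\le 2/p,\\[2pt]
1-\frac1p-\frac{pK^2}4&\text{if }K\ge2/p,\end{cases}
\end{equation}
and we define $K_n>0$ by
\begin{equation}\label{Kn}
K_n^2:=\min_{\ell=2,3,\dots}\frac{\ell(\ell+1)}{(\ell-1)(n+\ell)} .
\end{equation}
The minimum is attained at $\ell=\lceil 2n/(n-2)\rceil$, so that
\[
K_3^2=\frac{14}{15},\qquad K_4^2=\frac56,\qquad K_5^2=\frac{20}{27},\qquad
K_n^2=\frac6{n+3}\quad\text{for }n\ge6 .
\]
Our regularity result, stated in full as Theorem~\ref{main}, is the following.

\begin{theorem}\label{thm-reg}
Let $u_0\in W^{1,q}(D,\R^N)$ for some $q>n$, and assume that
\[
{\rm(I)}\quad L^2<\frac2{n-1}\,\delta_n(K)
\qquad\qquad\text{or}\qquad\qquad
{\rm(II)}\quad \frac K{K_n}+\sqrt{n+2}\;L<1 .
\]
Then every weak solution of \eqref{eq} is locally H\"older continuous on
$D\times[0,T]$ with probability one.
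\end{theorem}

Condition (I) is strictly weaker than \eqref{BF}. At $K=0$ it raises the bound for
$L^2$ from order $n^{-3/2}$ to $2/(n-1)$. Condition (II) reaches beyond Kalita's
range for every $n\ge3$, so it improves \cite{Ka94} already for $H=0$. For $n\ge6$
and small noise it requires only $\nu^2>(n-3)/(n+3)$.

Second, we turn to optimality. Beck and Flandoli asked whether counterexamples exist
in the stochastic case. They do, and the noise alone can be their cause.

\begin{theorem}\label{thm-noise}
\begin{enumerate}
\item[(a)] Let $0\le K<1$ and $L^2>2(1-K)/(n-1)$. There are $N$, a finite
dimensional Brownian motion, a Lipschitz function $u_0$, and a progressively
measurable $H(t,z,\omega)$ which vanishes at $z=0$ and is $L$-Lipschitz in $z$,
such that
\[
du=(1-K)\,\Delta u\,dt+H(t,Du)\,dB_t,\qquad u|_{t=0}=u_0,
\]
has a weak solution which almost surely is essentially unbounded in every
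neighborhood of some point $(x_*,0)$, $x_*\in D$.
\item[(b)] Let $n\ge5$ and $L^2>4/(n-2)$. There are $N$, $B$, $H$ as in {\rm(a)} and a
deterministic $F(x,t)$, smooth in $x$ with $F$ and $D_xF$ bounded, such that
\[
du=\diverg(Du+F)\,dt+H(t,Du)\,dB_t,\qquad u|_{t=0}=0,
\]
has a weak solution which almost surely is essentially unbounded in every
neighborhood of $(x_*,T/2)$.
\end{enumerate}
\end{theorem}

Both systems have continuous solutions when $H=0$. By (I) and part (a),
\emph{for $K\le2/n$ the exact threshold is $L^2=2(1-K)/(n-1)$}, among all conditions
which do not depend on $N$ and on the dimension of $B$. Part (b) shows that the
order $1/n$ is not an effect of the initial time. For the ellipticity condition
we have the following example.

\begin{theorem}\label{thm-det}
Let $n\ge12$ and
\[
\overline K_n^2:=\frac{2(n+2)(3n-1)}{(n-1)(n-2)^2}<1 .
\]
There is a deterministic field $A(t,z)$, smooth in $z$, with $A(t,0)=0$ and
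satisfying \eqref{KL} with $K=\overline K_n$, such that
$\partial_tu=\diverg A(t,Du)$ has a weak solution which starts from a quadratic
polynomial and is discontinuous for every $t>0$.
\end{theorem}

Both $K_n^2$ and $\overline K_n^2$ equal $6/n+O(n^{-2})$. Hence \emph{the critical
modulus of ellipticity, for vanishing or sufficiently small noise, is
$1-3/n+O(n^{-2})$}.

Under (I) we follow \cite{Ka94,BF} and test with powers of the gradient. The gain
comes from estimating drift and noise together, by an inequality of the kind used
for $L^p$-dissipativity \cite{CM}. Under (II) we use energies weighted by the
backward heat kernel, a device familiar from \cite{GK,Po}. An expansion in Hermite
polynomials exploits the fact that the perturbation in the differentiated system is
itself a gradient, which the power test functions do not see.
Theorem~\ref{thm-noise} starts from the growth of moments of plane waves found in
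\cite{BV,KL,DLZ}. We add a nonlinear selection mechanism, which makes this unlikely
growth occur almost surely somewhere in space. The stationary profile behind
Theorem~\ref{thm-det} is of a classical type, compare \cite{SY}. For sharp
conditions in the elliptic case see \cite{Ka92,Ko}.

We have not determined the whole regularity region. The following questions are left open:
\begin{enumerate}
\item[(i)] the exact boundary for $K>2/n$, where our upper and lower bounds
differ by constant factors for large $n$, and the behavior on the boundary;
\item[(ii)] the threshold for fixed $N$ or for nonrandom $H$ (in
Theorem~\ref{thm-noise}, $N$ grows as $L$ approaches the threshold);
\item[(iii)] whether singularities at positive times occur for $K=0$ and
$2/(n-1)<L^2\le4/(n-2)$.
\end{enumerate}

\section{Setting and assumptions}\label{sec-set}

We work in the framework of \cite{BF}. Let $n\geq 3$, let $D\subset\R^n$ be a bounded
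regular domain, and put $D_T=D\times(0,T)$. Let $B$ be an $n'$-dimensional Brownian
motion on a complete filtered probability space. The fields $A(x,t,u,z,\omega)\in\R^{nN}$
and $H(x,t,z,\omega)\in\R^{n'N}$ are progressively measurable, $A$ is differentiable
in $(x,u,z)$, and $H$ is of class $C^1$ in $x$. With constants $\kappa,\Lambda>0$,
$\nu\in(0,1]$ and $a>n+2$ we assume
\begin{equation}\label{A}
\left\{\begin{aligned}
&|A|\le\Lambda\big(|z|+|u|^{\frac{n+2}n}+f^{\frac a2}\big),&
&|\xi-\kappa D_zA\,\xi|^2\le(1-\nu^2)|\xi|^2,\\
&|D_uA|\le\Lambda\big(|z|^{\frac2{n+2}}+|u|^{\frac2n}+f\big),\quad&
&|D_xA|\le\Lambda\big(|z|+|u|^{\frac{n+2}n}+f^2\big),
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{H}
|H(x,t,z)-H(x,t,\tilde z)|\le L_H|z-\tilde z|,\quad
|H|\le\Lambda(f_H+|z|),\quad
|D_xH|\le\Lambda\big(f_H^{\frac a{a-2}}+|z|\big).
\end{equation}
Here $f,f_H\geq0$ are progressively measurable, $f\in L^a(D_T)$ almost surely, and
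$f_H\in L^a(D_T\times\Omega)$. All norms of tensors are Euclidean. We set
\[
K:=\sqrt{1-\nu^2},\qquad L:=\sqrt\kappa\,L_H .
\]
Passing from $u(t)$ to $u(\kappa t)$, we may and will assume $\kappa=1$, which gives
\eqref{KL}.

We write $V^2(D_T)=L^\infty(0,T;L^2(D))\cap L^2(0,T;W^{1,2}(D))$. This space embeds
into $L^{2(n+2)/n}(D_T)$, see \cite[Chapter I.3]{DiB}. The subscript ``loc'' refers
to $D'\times(0,T)$ for all $D'\Subset D$.

\begin{definition}
A progressively measurable process $u$ is a weak solution of \eqref{eq} if
$u\in V^2(D_T)$ almost surely and if, for all $t\in[0,T]$ and
$\varphi\in W^{1,2}_0(D,\R^N)$, almost surely
\[
\langle u(t)-u_0,\varphi\rangle=-\int_0^t\langle A(\cdot,s,u,Du),D\varphi\rangle\,ds
+\int_0^t\langle\varphi,H(\cdot,s,Du)\,dB_s\rangle .
\]
\end{definition}

The initial value $u_0$ is deterministic, and no boundary condition is imposed.
Regularity statements refer to a suitable version of $u$.

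\section{Preliminaries}

Throughout Sections~3 and~4, $u$ is a weak solution with $u_0\in W^{1,q}(D,\R^N)$,
$q>n$, and $L^2<2(1-K)$. The last inequality follows from each of (I) and (II).

\subsection{Second space derivatives}

Our starting point is the following result.

\begin{theorem}[{\cite[Corollary 4.4]{BF}}]\label{second}
If \eqref{A} and \eqref{H} hold, $u_0\in W^{1,2}(D,\R^N)$ and $L^2<2(1-K)$, then
every weak solution satisfies $Du\in V^2_\loc$ almost surely.
\end{theorem}

With $\Phi:=A(\cdot,u,Du)-Du$ and $h:=H(\cdot,Du)$, the system reads
\begin{equation}\label{pert}
du=(\Delta u+\diverg\Phi)\,dt+h\,dB_t .
\end{equation}

\begin{lemma}\label{structure}
Let $s:=\min\{a,n+2+4/n\}>n+2$. There is a progressively measurable $b\ge1$ with
$b\in L^s_\loc$ almost surely such that
\begin{equation}\label{DPhi}
|D\Phi|\le K|D^2u|+g,\qquad|Dh|\le L|D^2u|+g,\qquad g:=b\,(|u|+|Du|+b).
\end{equation}
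Moreover, $\Phi,h,g\in L^2_\loc$ almost surely.
\end{lemma}

\begin{proof}
Take $b=c\,(1+|Du|^{2/(n+2)}+|u|^{2/n}+f+f_H^{a/(2a-4)})$ with $c$ large.
By Theorem~\ref{second}, $Du\in L^{2(n+2)/n}_\loc$ and
$u\in L^\infty(0,T;L^{2n/(n-2)}_\loc)$. Hence $b\in L^s_\loc$, and
$g\in L^2_\loc$ by H\"older's inequality. The claim for $\Phi$ and $h$ follows from the
growth conditions. For \eqref{DPhi}, split a difference quotient of $\Phi$ or $h$ in
direction $e_k$ into the increments in $z$, $u$ and $x$, and estimate these by \eqref{A}
and \eqref{H}. For a.e.\ $t$ the resulting bounds converge in $L^1_\loc(D)$ as the
step size tends to zero. This gives $|D_k\Phi|\le K|D_kDu|+g/\sqrt n$ and
$|D_kh|\le L|D_kDu|+g/\sqrt n$. Now sum the squares over $k$.
\end{proof}

\subsection{A criterion for pathwise H\"older continuity}

The next lemma is a variant of \cite[Proposition 3.9]{BF}.

\begin{lemma}\label{criterion}
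Let $\alpha\in(0,1)$. If $u\in L^\infty(0,T;C^{0,\alpha}(D'))$ almost surely for every
ball $D'\Subset D$, then almost surely $u\in C^{0,\gamma}_\loc(D\times[0,T])$, with
$\gamma=\gamma(n,\alpha)>0$.
\end{lemma}

\begin{proof}
The drift in \eqref{pert} lies in $L^2(D'_T)$, so its time integral is
$\frac12$-H\"older continuous in $L^2(D')$. Also $\|h\|_{L^2(D')}\in L^a(0,T)$ almost
surely. Stop when $\int_0^t\|h\|^a_{L^2(D')}$ reaches $R$. By the
Burkholder--Davis--Gundy inequality, the increments of the stopped stochastic
integral have $m$-th moments at most $c(m,R)|t-t'|^{m(1/2-1/a)}$, for all $m$. Since
$a>4$, Kolmogorov's theorem and $R\to\infty$ give $u\in C^{0,1/4}([0,T];L^2(D'))$.
The $C^{0,\alpha}$ bound then holds for every $t$. We conclude by applying
$\|\phi\|_\infty\le c\|\phi\|_{L^2}^{\vartheta}\|\phi\|_{C^{0,\alpha}}^{1-\vartheta}$,
$\vartheta=2\alpha/(2\alpha+n)$, to $\phi=u(t)-u(t')$.
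\end{proof}

\subsection{Two technical lemmas}

\begin{lemma}\label{algebra}
If $S$ is a symmetric matrix with $I\le S\le(p-1)I$, then for all vectors $\xi$
\[
\langle S\xi,\xi\rangle-K|S\xi|\,|\xi|\ge\delta_p(K)\,|\xi|^2 .
\]
\end{lemma}

\begin{proof}
From $(S-I)((p-1)I-S)\ge0$ we get $p\langle S\xi,\xi\rangle\ge|S\xi|^2+(p-1)|\xi|^2$.
Use \eqref{delta} with $m=|S\xi|/|\xi|\ge1$.
\end{proof}

\begin{lemma}\label{moment}
Let $p\ge4$, $\lambda\geq0$ and $\mu>(p-2)\lambda$. Let $X\ge0$ be an It\^o process with
deterministic $X_0$ and local martingale part $M$, and let $Y,Z\ge0$ be progressively
measurable and pathwise integrable. Suppose that
\[
dX\le(-\mu Y+Z)\,dt+dM,\qquad d\langle M\rangle\le4X(\lambda Y+Z)\,dt .
\]
Then for every bounded stopping time $\sigma$, with $c=c(p,\lambda,\mu)$,
\[
E\Big[\sup_{t\le\sigma}X_t^{p/2}+\Big(\int_0^\sigma Y\Big)^{p/2}\Big]
\le c\,X_0^{p/2}+c\,E\Big[\Big(\int_0^\sigma Z\Big)^{p/2}\Big].
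\]
\end{lemma}

\begin{proof}
By stopping we may assume that all quantities are bounded. Put $X^*=\sup_{t\le\sigma}X_t$.
It\^o's formula gives
\[
dX^{p/2}\le\tfrac p2X^{p/2-1}\big[-(\mu-(p-2)\lambda)Y\,dt+(p-1)Z\,dt+dM\big].
\]
Taking expectations,
$E\int X^{p/2-1}Y\le cX_0^{p/2}+cE\int X^{p/2-1}Z$. By the Burkholder--Davis--Gundy
inequality, the expected supremum of the martingale term is at most
$\frac12E(X^*)^{p/2}+cE\int X^{p/2-1}(Y+Z)$. Since
$\int X^{p/2-1}Z\le(X^*)^{p/2-1}\int Z$, Young's inequality gives the bound for $X^*$.
Finally $\mu\int Y\le X_0+\int Z+M_\sigma$ and
$E|M_\sigma|^{p/2}\le cE(X^*\int(Y+Z))^{p/4}$, and one more application of Young's
inequality bounds $\int Y$.
\end{proof}

\section{Estimates for the gradient}

\subsection{Higher integrability}

\begin{proposition}\label{propI}
Under {\rm(I)} there is $p_0>n$, depending only on $n,K,L,a,q$, such that
$Du\in L^\infty(0,T;L^{p_0}_\loc(D))$ almost surely.
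\end{proposition}

\begin{proof}
By continuity we can choose $n<p_0\le\min\{q,s-2\}$ with
$\frac{p_0-1}2L^2<\delta_{p_0}(K)$. Put $w=Du$ and $\langle w\rangle=(1+|w|^2)^{1/2}$.
Differentiating \eqref{pert} gives
\[
dw=\diverg(Dw+F)\,dt+G\,dB_t,\qquad|F|=|D\Phi|,\quad G=Dh .
\]
Let $2<p\le p_0$ and suppose that almost surely
\begin{equation}\label{hyp}
w\in L^p_\loc,\qquad u\in L^{p(n+2)/n}_\loc .
\end{equation}
In Steps~1 and~2 we show that then $\langle w\rangle^{p/2}\in V^2_\loc$ almost surely.

\textbf{Step~1.} A pathwise estimate. For $\eps\in(0,1)$ let
\[
m(\rho)=\Big(\frac{1+\rho^2}{1+\eps\rho^2}\Big)^{\frac{p-2}2},\qquad
\psi(w)=\int_0^{|w|}m(\rho)\rho\,d\rho .
\]
We have $0\le\rho m'\le(p-2)m$. Hence, writing $m=m(|w|)$, we have $D\psi=mw$ and
$D^2\psi=mS$ with $I\le S\le(p_0-1)I$, as well as $m\langle w\rangle^2\le c(1+\psi)$.
Here and below $c$ does not depend on $\eps$. For $\eta\in C_0^\infty(D,[0,1])$ put
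\[
X=1+\int\eta^2\psi(w)\,dx,\qquad Y=\int\eta^2m|Dw|^2\,dx .
\]
Since $\psi$ is smooth with bounded Hessian, It\^o's formula applies (mollify in $x$,
compare \cite{Kr}). The drift of $X$ is
\[
\int\Big(-\eta^2m\langle SDw,Dw+F\rangle+\tfrac12\eta^2m\langle SG,G\rangle
-2\eta m\langle w\otimes D\eta,Dw+F\rangle\Big)dx .
\]
By \eqref{DPhi}, Lemma~\ref{algebra} and Young's inequality it is at most
\[
-2c_1Y+c\int_{\spt\eta}\langle w\rangle^p\,dx+c\int\eta^2mg^2\,dx,
\qquad 4c_1:=\delta_{p_0}(K)-\tfrac{p_0-1}2L^2>0 .
\]
Let $V=\eta\,m^{1/2}\langle w\rangle$, so that $\|V\|_2^2\le cX$ and
$\|DV\|_2^2\le cY+c\int_{\spt\eta}\langle w\rangle^p$. For $y\ge0$ we have
$my^2\le m^{p/(p-2)}+y^p\le m\langle w\rangle^2+y^p$. Therefore
\[
\eta^2mg^2\le c\,b^2V^2+c\,\eta^2(b^2|u|^p+b^{p+2}).
\]
By the inequalities of H\"older and Gagliardo--Nirenberg,
\[
\int b^2V^2\,dx\le c\,\|b\|_{L^{n+2}(\spt\eta)}^2\,\|V\|_2^{\frac4{n+2}}\|DV\|_2^{\frac{2n}{n+2}} .
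\]
With Young's inequality we arrive at
\begin{equation}\label{XY}
dX\le(-c_1Y+\Theta X+Z)\,dt+dM ,
\end{equation}
where $M$ is a local martingale,
$\Theta=c\int_{\spt\eta}b^{n+2}$ and
$Z=c\int_{\spt\eta}(\langle w\rangle^p+b^2|u|^p+b^{p+2})$. The processes $\Theta$ and
$Z$ do not depend on $\eps$. By \eqref{hyp} and $p+2\le s$ they lie in $L^1(0,T)$
almost surely.

\textbf{Step~2.} Removal of the truncation. Let $\sigma_R$ be the first time at which
$\int_0^t(\Theta+Z)$ reaches $R$, or $T$ if there is none, and let
$\varrho_t=\exp(-\int_0^t\Theta)$. By \eqref{XY}, the process
$\varrho X+\int_0^\cdot\varrho\,(c_1Y-Z)+R$, stopped at $\sigma_R$, is a nonnegative
supermartingale. Its initial value is bounded uniformly in $\eps$, because $p\le q$.
The maximal inequality gives
\[
P\Big(\sup_{t\le\sigma_R}X+\int_0^{\sigma_R}Y>\lambda\Big)\le\frac{c(R)}\lambda
\qquad\text{for all }\lambda>0 .
\]
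As $\eps\downarrow0$, $m$ increases to $\langle w\rangle^{p-2}$, and almost surely
$\sigma_R=T$ for large $R$. Hence $\langle w\rangle^{p/2}\in V^2_\loc$ almost surely.

\textbf{Step~3.} Iteration. Suppose $\langle w\rangle^{p'/2}\in V^2_\loc$ almost surely
for some $p'\ge2$, which is true for $p'=2$. Then $w\in L^{p'(n+2)/n}_\loc$, and
$u\in L^{p'n/(n-2)}_\loc$ by Sobolev's embedding on time slices. So \eqref{hyp}
holds for $p=\min\{(1+4/n^2)p',p_0\}$. We reach $p_0$ in finitely many steps.
\end{proof}

\subsection{An a priori estimate with Gaussian weights}

Fix $x_0\in\R^n$ and $t_0>0$. For $t<t_0$ put $r=r(t)=\sqrt{2(t_0-t)}$. Let $\gamma_t$
be the Gaussian measure with mean $x_0$ and covariance $r^2I$, and let
$\|\cdot\|_t$ be the norm of $L^2(\gamma_t)$. For $\eta\in C_0^\infty(D,[0,1])$ put
\[
v=\eta u,\qquad\tilde g=\eta g+1_{\spt D\eta}\,(|u|+|Du|+|\Phi|+|h|).
\]
For $\beta\in\R$ and a stopping time $\sigma\le T$ define
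\begin{align*}
\Xi_\sigma(x_0,t_0)&=\esssup_{0<t<\sigma\wedge t_0}r^{2-2\beta}
\Big\|Dv-\int Dv\,d\gamma_t\Big\|_t^2
+\int_0^{\sigma\wedge t_0}r^{2-2\beta}\|D^2v\|_t^2\,dt,\\
\Gamma_\sigma(x_0,t_0)&=\int_0^{\sigma\wedge t_0}r^{2-2\beta}\|\tilde g\|_t^2\,dt,
\qquad\qquad I(x_0,t_0)=r(0)^{2-2\beta}\|D(\eta u_0)\|_0^2 .
\end{align*}

\begin{lemma}\label{gauss}
Let $\theta:=1-K/K_n$, $p\ge4$ and $\max\{\beta,0\}<2\theta-(p-1)L^2$. Then
\[
E\big[\Xi_\sigma^{p/2}\big]\le c\,I^{p/2}+c\,E\big[\Gamma_\sigma^{p/2}\big],
\]
where $c$ does not depend on $x_0$, $t_0$ and $\sigma$.
\end{lemma}

\begin{proof}
\textbf{Step~1.} Hermite coefficients. For $\phi\in L^2(\R^n)$ and a multi-index $\alpha$ let
\[
\phi_\alpha=\frac{r^{|\alpha|}}{\sqrt{\alpha!}}\,\big(D^\alpha e^{(t_0-t)\Delta}\phi\big)(x_0).
\]
These are the coefficients of $\phi$ in the orthonormal Hermite basis of
$L^2(\gamma_t)$. Let $\phi_{[\ell]}$ be the vector of all $\phi_\alpha$ with
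$|\alpha|=\ell$. From $(D_i\phi)_\alpha=r^{-1}\sqrt{\alpha_i+1}\,\phi_{\alpha+e_i}$ and
Parseval's identity,
\begin{equation}\label{pars}
r^2\|D\phi\|_t^2=\sum_\ell\ell\,|\phi_{[\ell]}|^2,\qquad
r^4\|D^2\phi\|_t^2=\sum_\ell\ell(\ell-1)|\phi_{[\ell]}|^2 .
\end{equation}
For a field $\Psi=(\Psi_1,\dots,\Psi_n)$, the Cauchy--Schwarz inequality gives
$|(\diverg\Psi)_\alpha|^2\le r^{-2}(n+|\alpha|)\sum_i|(\Psi_i)_{\alpha+e_i}|^2$.
Summing over $|\alpha|=\ell$ and using \eqref{pars}, we get
\begin{equation}\label{div}
\sum_\ell\frac{\ell+1}{n+\ell}\,|(\diverg\Psi)_{[\ell]}|^2
\le r^{-2}\sum_\ell(\ell+1)|\Psi_{[\ell+1]}|^2=\|D\Psi\|_t^2 .
\end{equation}

\textbf{Step~2.} The energy inequality. By \eqref{pert} and \eqref{DPhi},
$dv=(\Delta v+\diverg\Psi+e)\,dt+\tilde h\,dB_t$ on $\R^n$, where $\Psi=\eta\Phi$,
$\tilde h=\eta h$, $e=-(2Du+\Phi)D\eta-u\Delta\eta$, and
\begin{equation}\label{loc}
|D\Psi|\le K|D^2v|+c\tilde g,\qquad|D\tilde h|\le L|D^2v|+c\tilde g,\qquad|e|\le c\tilde g .
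\end{equation}
The Laplacian is cancelled by the time derivative of the heat semigroup, and
$r'=-1/r$. Thus
\[
dv_{[\ell]}=\Big(-\frac\ell{r^2}\,v_{[\ell]}+(\diverg\Psi)_{[\ell]}+e_{[\ell]}\Big)dt
+\tilde h_{[\ell]}\,dB_t .
\]
Define
\[
\cE=\sum_{\ell\ge2}(\ell-1)|v_{[\ell]}|^2,\qquad
\cD=\sum_{\ell\ge2}\ell(\ell-1)|v_{[\ell]}|^2=r^4\|D^2v\|_t^2 .
\]
Then
\begin{equation}\label{ED}
2\cE\le\cD,\qquad\tfrac12r^2\Big\|Dv-\int Dv\,d\gamma_t\Big\|_t^2\le\cE\le r^2\|Dv\|_t^2 .
\end{equation}
Definition \eqref{Kn} says that
$(\ell-1)^2\frac{n+\ell}{\ell+1}\le K_n^{-2}\ell(\ell-1)$. By \eqref{div}, therefore,
\[
\sum_{\ell\ge2}(\ell-1)\,\big|\langle v_{[\ell]},(\diverg\Psi)_{[\ell]}\rangle\big|
\le K_n^{-1}\cD^{1/2}\|D\Psi\|_t .
\]
Furthermore,
\[
\sum_{\ell\ge2}(\ell-1)|\langle v_{[\ell]},e_{[\ell]}\rangle|\le\cD^{1/2}\|e\|_t,\qquad
\sum_{\ell\ge2}(\ell-1)|\tilde h_{[\ell]}|^2\le r^2\|D\tilde h\|_t^2 .
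\]
We apply It\^o's formula to the partial sums of $\cE$. On compact time intervals
before $t_0$ we have $\cE\in L^\infty$ and $\cD\in L^1$ almost surely, so these bounds
allow us to pass to the limit. With \eqref{loc} we obtain, for every $\eps>0$,
\begin{align*}
d\cE&\le\big[(-2\theta+L^2+\eps)\,r^{-2}\cD+c_\eps r^2\|\tilde g\|_t^2\big]dt+dM,\\
d\langle M\rangle&\le4\cE\,\big[(L^2+\eps)\,r^{-2}\cD+c_\eps r^2\|\tilde g\|_t^2\big]dt .
\end{align*}

\textbf{Step~3.} Moments. Put $X=r^{-2\beta}\cE$, $Y=r^{-2-2\beta}\cD$ and
$Z=c_\eps r^{2-2\beta}\|\tilde g\|_t^2$. The derivative of $r^{-2\beta}$ adds
$2\beta r^{-2}X\le\max\{\beta,0\}\,Y$ to the drift. Lemma~\ref{moment} thus applies with
$\lambda=L^2+\eps$ and $\mu=2\theta-L^2-\max\{\beta,0\}-\eps$, if $\eps$ is small. We use
it on intervals increasing to $[0,\sigma\wedge t_0)$ and conclude by \eqref{ED}.
\end{proof}

\subsection{Iteration in Morrey spaces}

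\begin{proposition}\label{propII}
Under {\rm(II)} there is $\alpha\in(0,1)$, depending only on $n,K,L,a,q$, such that
$u\in L^\infty(0,T;C^{0,\alpha}(D'))$ almost surely for every ball $D'\Subset D$.
\end{proposition}

\begin{proof}
Increasing $L$ slightly, we may assume $L>0$. Put $p=\sqrt{n+2}/L$. Condition (II) says
$\theta>(n+2)/p$. Hence $p>n+2$, and since $pL^2=(n+2)/p$ we also have
$2\theta-(p-1)L^2>(n+2)/p$. We may assume $q\le p$. With $\delta:=1-(n+2)/s>0$, fix
$\beta_*$ such that
\begin{equation}\label{beta}
\frac{n+2}p<\beta_*<\min\Big\{1,\;2\theta-(p-1)L^2,\;\frac{n+2}p+2\delta,\;
\frac{n+2}p+1-\frac nq\Big\}.
\end{equation}
Extend all functions by zero to $t\notin(0,T)$. With
$Q_\rho=B_\rho(x_0)\times(t_0-\rho^2,t_0)$ define
\[
\cM_\rho\phi(x_0,t_0)^2=\rho^{-n-2}\int_{Q_\rho}|\phi|^2,\qquad
\cS_\rho\phi(x_0,t_0)^2=\esssup_{t_0-\rho^2<t<t_0}\rho^{-n}\int_{B_\rho(x_0)}|\phi|^2\,dx .
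\]
Let $\cS'_\rho\phi$ be defined like $\cS_\rho\phi$, with the mean of $\phi(\cdot,t)$ over
$B_\rho(x_0)$ subtracted. We write $F_\rho=O(\rho^\beta)$ if almost surely, for each
$D'\Subset D$, we have $\|F_\rho\|_{L^p(D'\times\R)}\le C(\omega,D')\rho^\beta$ for all
small $\rho$. Consider the statement
\begin{equation}\tag{$P_\beta$}
\mathcal N_\rho:=\rho\,\cS_\rho u+\rho\,\cS_\rho(Du)+\rho^2\cM_\rho(D^2u)=O(\rho^\beta).
\end{equation}
It holds for $\beta=1-n/2$ by Theorem~\ref{second}. Assume $(P_{\beta_0})$ and let
$\beta=\min\{\beta_0+\delta/2,\beta_*\}$. In Steps~1--3 we prove $(P_\beta)$.

\textbf{Step~1.} Lower order terms. We apply H\"older's inequality and the rescaled
embedding $V^2\subset L^{2(n+2)/n}$ on $Q_\rho$ to $(u,Du)$. This gives
\[
\rho^2\cM_\rho\big(b(|u|+|Du|)\big)\le c\,\|b\|_{L^{n+2}(Q_\rho)}\,\mathcal N_\rho
\le c\,\rho^\delta\|b\|_{L^s(Q_\rho)}\,\mathcal N_\rho=O(\rho^{\beta_0+\delta}).
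\]
Since $2\le s/2\le p$, Young's convolution inequality applied to $b^4\in L^{s/4}_\loc$
gives $\rho^2\cM_\rho(b^2)=O(\rho^{2\delta+(n+2)/p})$. By \eqref{beta},
\begin{equation}\label{gO}
\rho^2\cM_\rho g=O(\rho^{\beta_1})\quad\text{for some }\beta_1>\beta .
\end{equation}

\textbf{Step~2.} The Gaussian estimate. Let $D'\Subset D$, and let $\eta=1$ on the
$\rho_0$-neighborhood of $D'$, with $\rho_0>0$ small. Put $U=D'\times(0,T+1)$. The
kernel $r^{2-2\beta-n}e^{-|x-x_0|^2/(2r^2)}$ is at most $c\rho^{2-2\beta-n}$ on
$Q_\rho\setminus Q_{\rho/2}$, and it is bounded outside $Q_{\rho_0}$. Hence on $U$
\[
\Gamma_T\le c\sum_{\rho=2^{-j}\rho_0,\ j\ge0}\rho^{-2\beta}(\rho^2\cM_\rho g)^2
+c\,\|\tilde g\|_{L^2(D_T)}^2 .
\]
By \eqref{gO}, $\Gamma_T\in L^{p/2}(U)$ almost surely. The $L^{q/2}$--$L^{p/2}$ estimate
for the heat semigroup gives
\[
\int_UI^{p/2}\le c\,\|u_0\|_{W^{1,q}}^p\int_0^{\sqrt{2T+2}}r^{p(1-\beta-n/q)+n+1}\,dr,
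\]
which is finite by \eqref{beta}. The process $t\mapsto\int_U\Gamma_t^{p/2}$ is continuous
and adapted. Let $\sigma_R$ be the first time at which it reaches $R$, or $T$ if there
is none. Integrating the estimate of Lemma~\ref{gauss} over $U$ gives
$E\int_U\Xi_{\sigma_R}^{p/2}<\infty$. Letting $R\to\infty$, we get $\Xi_T\in L^{p/2}(U)$
almost surely.

\textbf{Step~3.} Return to cylinders. On $Q_\rho$, the Gaussian belonging to the point
$(x_0,t_0+\rho^2)$ has $r$ comparable to $\rho$ and density at least $c\rho^{-n}$.
Therefore
\[
\big(\rho\,\cS_\rho'(Du)+\rho^2\cM_\rho(D^2u)\big)(x_0,t_0)
\le c\,\rho^\beta\,\Xi_T(x_0,t_0+\rho^2)^{1/2}=O(\rho^\beta).
\]
Comparing means on concentric balls, we have for $\phi\in L^\infty(0,T;L^2_\loc)$
\[
\cS_\rho\phi\le c\sum_{j\ge0,\ 2^j\rho\le\rho_0}\cS'_{2^j\rho}\phi
+c\esssup_t\|\phi(t)\|_{L^2(B_{\rho_0}(x_0))} .
\]
As $\beta<1$, the bound $\cS'_\rho\phi=O(\rho^{\beta-1})$ thus implies
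$\cS_\rho\phi=O(\rho^{\beta-1})$. We use this first for $\phi=Du$. We then use it for
$\phi=u$, since $\cS'_\rho u\le c\rho\,\cS_\rho(Du)$ by Poincar\'e's inequality. This
proves $(P_\beta)$.

\textbf{Step~4.} Conclusion. After finitely many repetitions we have $(P_{\beta_*})$.
The value $\cS_\rho(Du)(x_0,t_0)$ is at most $c\,\cS_{2\rho}(Du)$ at every point of
$B_\rho(x_0)\times(t_0,t_0+\rho^2)$, a set of measure $c\rho^{n+2}$. With
$\alpha=\beta_*-(n+2)/p>0$ it follows that almost surely
\[
\int_{B_\rho(x_0)}|Du(x,t)|^2\,dx\le C(\omega)\,\rho^{n-2+2\alpha}
\]
for a.e.\ $t$ and all small $\rho$, locally uniformly in $x_0$. Morrey's Dirichlet growth
theorem gives the assertion.
\end{proof}

\section{Proof of the regularity result}

We can now state and prove the general form of Theorem~\ref{thm-reg}.

\begin{theorem}\label{main}
Assume \eqref{A} and \eqref{H}, and let $u_0\in W^{1,q}(D,\R^N)$ with $q>n$. Suppose that
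\[
\kappa L_H^2<\frac2{n-1}\,\delta_n\big(\sqrt{1-\nu^2}\big)\qquad\text{or}\qquad
\frac{\sqrt{1-\nu^2}}{K_n}+\sqrt{(n+2)\kappa}\;L_H<1 .
\]
Then there is $\gamma>0$, depending only on $n,\nu,\kappa L_H^2,a,q$, such that every
weak solution of \eqref{eq} satisfies
\[
P\big(\|u\|_{C^{0,\gamma}(D'\times[0,T])}<\infty\big)=1\qquad\text{for all }D'\Subset D .
\]
\end{theorem}

\begin{proof}
In the first case, Proposition~\ref{propI} and Sobolev's embedding give the hypothesis
of Lemma~\ref{criterion} with $\alpha=1-n/p_0$. In the second case it is given by
Proposition~\ref{propII}.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 5.1]{BF} for $n\ge3$, where $q=a-2$. Indeed,
$m^2+n-1\ge2m\sqrt{n-1}$, with equality only at $m=\sqrt{n-1}>1$. Hence
$\delta_n(K)>2\sqrt{n-1}/n-K$ whenever the right-hand side is positive. Moreover,
$K_n^2>4(n-1)/n^2$ for every $n\ge3$, by the values listed after \eqref{Kn}.
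\end{remark}

\section{Singular solutions}

\subsection{Singularities due to the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm-det}]
We assume $0\in D$ and identify $\R^N$ with the space of symmetric trace-free
$n\times n$ matrices. Let
\[
Q(x)=x\otimes x-\frac{|x|^2}nI,\qquad Y(x)=\frac{Q(x)}{|x|^2},\qquad
\mu=\frac{2(n+2)}{n-2},\qquad u=Q+\mu nt\,Y .
\]
Then $\Delta Q=0$ and $\Delta Y=-2nY/|x|^2$. The function $u$ belongs to $V^2(D_T)$
and is discontinuous at $x=0$ for $t>0$.

\textbf{Step~1.} The vector field. For $z=(z_k^{ij})\in\R^{nN}$ define
$\zeta(z)\in\R^n$ by
\[
\zeta(z)_j=\frac n{(n+2)(n-1)}\sum_kz_k^{kj} .
\]
Direct computation gives $\zeta(DQ(x))=x$ and $\zeta(DY(x))=\frac n{n+2}\frac x{|x|^2}$.
The adjoint of $\zeta$ is $y\mapsto\frac n{2(n+2)(n-1)}DQ(y)$, so the operator norm
satisfies $\|\zeta\|^2=\frac n{2(n+2)(n-1)}$.

Choose a smooth $\varphi$ on $[0,\infty)$ which vanishes near $0$, with $\varphi(\rho)=\rho$
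for $\rho\ge1$, $0\le\varphi(\rho)\le\rho$ and $0\le\varphi'\le\sqrt3$. For $t>0$ put
\[
\Theta_t(y)=\sqrt t\,\varphi\Big(\frac{|y|}{\sqrt t}\Big)\,Y(y)\otimes\frac y{|y|},\qquad
A(t,z)=z+\mu\,\Theta_t(\zeta(z)).
\]
Let $e,\tau$ be orthogonal unit vectors. Then $|Y(e)|^2=(n-1)/n$, and
$D_\tau Y(e)=\tau\otimes e+e\otimes\tau$ is orthogonal to $Y(e)$ with squared norm $2$.
So the radial derivative of $\Theta_t$ has squared norm at most $3(n-1)/n$. A unit
tangential derivative has squared norm at most $2+(n-1)/n$ and is orthogonal to the
radial one. Consequently
\[
\|D_zA-I\|^2\le\mu^2\,\frac{3n-1}n\,\|\zeta\|^2=\overline K_n^2 .
\]

\textbf{Step~2.} The equation. We have
$\zeta(Du)=\big(1+\frac{\mu n^2t}{(n+2)|x|^2}\big)x$, whose length is at least $\sqrt t$.
Thus $\Theta_t(\zeta(Du))=Y(x)\otimes\zeta(Du)$. Since $Y$ is homogeneous of degree zero,
for $x\ne0$
\[
\diverg A(t,Du)=-\frac{2\mu n^2t}{|x|^2}Y
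+\mu\Big(n+\frac{\mu n^2(n-2)t}{(n+2)|x|^2}\Big)Y=\mu nY=\partial_tu .
\]
As $|A(t,Du)|\le c/|x|$ and $n\geq3$, the equation holds weakly across the origin.
\end{proof}

\subsection{An amplification lemma}

On plane waves, the systems in Theorem~\ref{thm-noise} reduce to ordinary stochastic
equations. A solution of $dv=-v\,ds+Lv\,dW_s$ grows by a factor $R$ with probability
$R^{-(1+2/L^2)}$. The next lemma says that, for any $p>1+2/L^2$, among $R^p$ suitable
initial values one grows by the factor $R$ with high probability. The point is that the
dimensions of the state and of the noise stay fixed as $R\to\infty$.

\begin{lemma}\label{amplify}
Let $L>0$ and $p>1+2/L^2$. There are $d\ge2$ and $c_0>0$ with the following property.
Let $W=(W^0,\dots,W^d)$ be a Brownian motion. For each $J\in\mathbb N$ there are a set
$\mathcal Y_J$ of at most $d^J$ vectors $y\in\C^{d+1}$ with $|y|\le2$, and a
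progressively measurable $\cH_J(s,v,\omega)\in\C^{d+1}\otimes\R^{d+1}$. The map $\cH_J$
is $L$-Lipschitz in $v$ and satisfies $\cH_J(s,\lambda v)=\lambda\cH_J(s,v)$ for
$\lambda\in\C$. The solutions $v^y$ of
\[
dv=-v\,ds+\cH_J(s,v)\,dW_s,\qquad v(0)=y,
\]
satisfy $P\big(\max_{y\in\mathcal Y_J}|v^y(c_0J)|\ge d^{J/p}\big)\to1$ as $J\to\infty$.
\end{lemma}

\begin{proof}
Choose $L_0<L$ with $p_0:=1+2/L_0^2<p$, and $\eps>0$ with $(1+4\eps)L_0\le L$. For small
$\gamma\in(0,1/6)$, depending only on $\eps$, there is a smooth $\chi$ with values in
$[0,1]$ such that $\chi=1$ on $[0,3\gamma]$, $\chi=0$ on $[\frac12,\infty]$ and
$|\rho\chi'(\rho)|\le\eps$.

\textbf{Step~1.} A Lipschitz map. Let $e_0,\dots,e_d$ be the standard basis, and write
$v^{(i)}=v-v_ie_i$. Put $\mathcal G(0)=0$ and
\[
\mathcal G(v)=\sum_iv_i\,e_i\otimes e_i+\sum_i\chi\Big(\frac{|v^{(i)}|}{|v_i|}\Big)
\Big(v^{(i)}\otimes e_i-\sum_{j\ne i}v_j\,e_j\otimes e_j\Big).
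\]
The cones $\{|v^{(i)}|<|v_i|/2\}$ are disjoint, and outside them $\mathcal G$ coincides
with a linear isometry. In the $i$-th cone,
\[
\mathcal G(v)=v_i\,e_i\otimes e_i+\chi\,I_1v^{(i)}+(1-\chi)\,I_2v^{(i)},
\]
where $I_1,I_2$ are linear isometries into the orthogonal complement of $e_i\otimes e_i$.
The derivative of $\chi(|v^{(i)}|/|v_i|)$ in a unit direction is at most $2\eps/|v^{(i)}|$
there. Hence $\mathcal G$ is $(1+4\eps)$-Lipschitz. It is also homogeneous over $\C$.

To a word $(i_1,\dots,i_k)$ with letters in $\{1,\dots,d\}$, $k\ge0$, we attach the vector
\[
y(i_1,\dots,i_k)=\gamma e_0+\sum_{j=1}^k\gamma^{j-1}e_{i_j} .
\]
Let $\mathcal Y_J$ consist of the vectors of all words of length $J$. For $k\ge1$ we have
$|y_{i_1}|\ge1$ and $|y^{(i_1)}|\le3\gamma$. Therefore
\begin{equation}\label{first}
\mathcal G(y)=y\otimes e_{i_1}.
\end{equation}

\textbf{Step~2.} Selection. By homogeneity, $\tilde v=e^sv$ solves
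$d\tilde v=\cH_J(s,\tilde v)\,dW_s$. We define $\cH_J$ in $J$ consecutive rounds and keep
track of a shrinking family of solutions. At the start of round $j$ this family has the
values $\tilde v=R\,y(i_j,\dots,i_J)$, where all words of length $J-j+1$ occur and the
random factor $R>0$ is common to all of them. For $j=1$ this holds with $R=1$.

The round begins with a period of length $S:=2\log d/(L_0p_0)^2$, during which
$\cH_J=L_0\mathcal G$. By \eqref{first}, each solution in the family is multiplied by
$\exp(L_0\triangle W^{i_j}-L_0^2S/2)$, where $\triangle W$ is the increment of $W$ over the
period. Let $i^*\in\{1,\dots,d\}$ maximize $\triangle W^i$. We retain the solutions with
$i_j=i^*$, which now have the values $R'y(i^*,i_{j+1},\dots,i_J)$.

In the second part of the round we erase the first letter. We take the linear map
\[
\cH_J(v)=\frac{L_0}{|w|}\,v_0\;w\otimes e_0,\qquad w=e_0+\frac{e_{i^*}}{\gamma(1-\gamma)} .
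\]
Then $\tilde v-\tilde v_0w$ is constant, and $\tilde v_0$ is a geometric Brownian motion,
the same for all retained solutions. We stop when it has fallen from $\gamma R'$ to
$\gamma^2R'$. This takes a time $\tau$ with
$E\tau=2|w|^2L_0^{-2}\log(1/\gamma)$, which does not depend on $d$. The retained
solutions have changed by
$-\gamma(1-\gamma)R'w$, so they equal $\gamma R'\,y(i_{j+1},\dots,i_J)$. This closes the
round. After round $J$ we set $\cH_J=0$.

\textbf{Step~3.} The growth rate. In each round $\log R$ increases by
\[
\xi=L_0\max_{1\le i\le d}\triangle W^i-\tfrac12L_0^2S+\log\gamma .
\]
By the strong Markov property, the pairs $(\xi,\tau)$ of different rounds are
independent and identically distributed. As $d\to\infty$, we have
$E\max_i\triangle W^i=(1+o(1))\sqrt{2S\log d}$. Since
$L_0\sqrt{2S\log d}=2\log d/p_0$ and $(1+L_0^2/2)S=\log d/p_0$, we obtain
\[
E\xi-S-E\tau=(1+o(1))\,\frac{\log d}{p_0} .
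\]
Fix $d$ large and $c_0>S+E\tau$ such that $E\xi-c_0>\log d/p$. By the law of large
numbers, with probability tending to one all rounds are finished at time $c_0J$ and the
last retained solution satisfies
\[
|v(c_0J)|=\gamma\exp(\xi_1+\dots+\xi_J-c_0J)\ge d^{J/p}.\qedhere
\]
\end{proof}

\subsection{Singularities due to noise}

\begin{proof}[Proof of Theorem~\ref{thm-noise}]
In (a), the time change $t\mapsto(1-K)t$ reduces the claim to $K=0$. In (b), it suffices
to produce a singularity at $(x_*,0)$ and then to shift the construction by $T/2$, with
$H=0$ and $F=0$ before that time. Let $\sigma=1$ in case (a) and $\sigma=2$ in case (b).
The hypothesis reads $\sigma(1+2/L^2)<n$ in both cases. Decreasing $L$ if necessary, we
may assume $L^2<2$. Choose $p,p'$ and $\vartheta\in(0,1)$ with
\[
1+2/L^2<p<p',\qquad\sigma p'<n(1-\vartheta).
\]
Let $d$ and $c_0$ be given by Lemma~\ref{amplify}. We take $\R^N=\C^{d+1}$ and $n'=d+1$.

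\textbf{Step~1.} The data. Fix disjoint balls $D_j\Subset D$ which shrink to a point
$x_*\in D$. The integers $J_1<J_2<\dots$ will be chosen successively, each sufficiently
large. No constant $c$ below depends on these choices. At stage $j$ we write
\[
J=J_j,\qquad k=k_j=d^{J/(\sigma p')},\qquad\ell=k^{\vartheta-1}.
\]
Since $d^J\ell^n\to0$ as $J\to\infty$, the ball $D_j$ contains disjoint balls
$B_{2\ell}(x_y)$, $y\in\mathcal Y_J$, if $J$ is large. Take cut-off functions $\varphi_y$
supported in these balls, with $\varphi_y=1$ on $B_\ell(x_y)$ and
$|D^m\varphi_y|\le c\ell^{-m}$ for $m\le3$. Put
\[
V_j=-{\rm i}\,k^{-1-\sigma}e^{{\rm i}kx_1}\sum_{y\in\mathcal Y_J}\varphi_y\,y,\qquad U_j=D_1V_j .
\]
Then $|D^mV_j|\le ck^{m-1-\sigma}$ for $m\leq3$, and $U_j=k^{-\sigma}e^{{\rm i}kx_1}y$ on
$B_\ell(x_y)$. Define the times
\[
t_j'=e^{-k}+(\sigma-1)k^{-2},\qquad t_j=t_j'+c_0Jk^{-2}.
\]
We take $J_j$ so large that $t_1<T/2$ and $t_j<e^{-k_{j-1}}$ for $j\geq2$. On $(t_j',t_j]$ let
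\[
H(t,z)=\cH_J\big(k^2(t-t_j'),-{\rm i}z_1\big),
\]
where $z_1$ is the entry corresponding to $D_1u$, and $\cH_J$ is built from the Brownian
motion $W_s=k(B_{t_j'+s/k^2}-B_{t_j'})$. At all other times let $H=0$. This $H$ is
progressively measurable and $L$-Lipschitz in $z$.

In case (a) let $F=0$ and $u_0=\sum_jU_j$, which is Lipschitz continuous. In case (b) let
$u_0=0$ and
\[
F=k^2\,V_j\otimes e_1-k^2(t-e^{-k})\,DU_j\qquad\text{for }e^{-k}<t<t_j',
\]
with $F=0$ at all other times. Then $F$ and $D_xF$ are bounded, and on this interval
$k^2(t-e^{-k})U_j$ solves $\partial_tu=\diverg(Du+F)$.

Since $L^2<2$, the problem $du=\diverg(Du+F)\,dt+H(t,Du)\,dB_t$ on $\R^n$ is monotone and
coercive. By \cite{KR} it has a unique solution with paths in
$C([0,T];L^2)\cap L^2(0,T;W^{1,2})$ and finite expected energy. Its restriction to $D$
is a weak solution. The energy identity for $u-u_0$ gives
$E\|u(t)-u_0\|_{L^2}^2\le ct$. In case (b) we have
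$u(t_j')=U_j+e^{k^{-2}\Delta}u(e^{-k})$. So in both cases
\begin{equation}\label{seed}
E\|u(t_j')-U_j\|_{L^2(D_j)}^2\le ce^{-k},\qquad E\|u(t_j')\|_{L^2(\R^n)}^2\le c .
\end{equation}

\textbf{Step~2.} Comparison with plane waves. By the homogeneity of $\cH_J$, the function
\[
u^y(x,t)=k^{-\sigma}e^{{\rm i}kx_1}\,v^y\big(k^2(t-t_j')\big)
\]
solves the same system as $u$ on $[t_j',t_j]$. Let $\phi=e^{-k|x-x_y|}$ and
$\mathsf e(t)=E\int\phi\,|u-u^y|^2\,dx$. It\^o's formula and $|D\phi|\le k\phi$ give
\[
\mathsf e'\le E\int\phi\,\Big(-(2-L^2)|D(u-u^y)|^2+2k|u-u^y|\,|D(u-u^y)|\Big)dx\le ck^2\mathsf e .
\]
On $B_\ell(x_y)$ we have $u^y(t_j')=U_j$, and outside this ball $\phi\le e^{-k^\vartheta}$.
Together with \eqref{seed} this yields $\mathsf e(t_j')\le c\exp(-k^\vartheta/2)$.
Moreover $e^{ck^2(t_j-t_j')}\le k^c$ and $d^J\le k^n$. Hence
\[
E\sum_{y\in\mathcal Y_J}k^n\int_{B_{1/k}(x_y)}|u-u^y|^2(x,t_j)\,dx
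\le c\,k^c\exp(-k^\vartheta/2),
\]
and the right-hand side tends to zero as $J\to\infty$.

\textbf{Step~3.} Conclusion. By Lemma~\ref{amplify}, with probability tending to one
there is $y\in\mathcal Y_J$ such that, for all $x$,
\[
|u^y(x,t_j)|\ge k^{-\sigma}d^{J/p}=d^{J(1/p-1/p')}.
\]
The last quantity tends to infinity. In view of Step~2 we can thus choose $J_j$ so large that
\[
P\big(\|u(t_j)\|_{L^\infty(D_j)}>j\big)\ge1-2^{-j}.
\]
By the Borel--Cantelli lemma, almost surely this event occurs for all large $j$. Since $u$
is continuous with values in $L^2$, the map $t\mapsto\|u(t)\|_{L^\infty(D_j)}$ is lower
semicontinuous. The same inequality therefore holds on a time interval around $t_j$. As
$t_j\to0$ and $D_j$ shrinks to $x_*$, the solution is essentially unbounded in every
neighborhood of $(x_*,0)$.
\end{proof}

\end{document}
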